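\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\veps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent{\em Step #1. #2.}}

\begin{document}

\title[Order and spectra of rings of semialgebraic functions]{On the order and the Zariski spectrum of rings of semialgebraic and definable functions}
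\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we prove that the partial order of the set of continuous semialgebraic functions on a semialgebraic set $M$ determines $M$ up to semialgebraic homeomorphism, apart from its finitely many endpoints. Neither compactness of $M$ nor linearity or continuity of the order isomorphisms is assumed. We deduce that a homeomorphism between semialgebraic sets is semialgebraic exactly when it lifts to the Zariski spectra of the cylinders over them. The proofs work in every o-minimal expansion of the real field with a countable language, and they recover the expansion itself. In particular, the topology of the Zariski spectrum of one definable set of dimension $d\geq2$ determines all definable subsets of $\R^d$.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{semialgebraic function} we mean a continuous real valued function with semialgebraic graph. Those defined on a non-empty semialgebraic set $M\subset\R^m$ form a ring $\Ss(M)$, and the bounded ones form a subring $\Ss^*(M)$. The symbol $\Ss^\diamond(M)$ stands for either of them. A point $p\in M$ is an \emph{endpoint} if some neighborhood of $p$ is homeomorphic to $[0,1)$ with $p$ corresponding to $0$. The endpoints form a finite set $\eta(M)$, and restriction identifies $\Ss^*(M)$ with $\Ss^*(M\setminus\eta(M))$.

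Fernando and Gamboa examine in \cite{fg1} and \cite[\S1]{fg2} how much of $M$ can be read from these rings and their spectra. The ring $\Ss(M)$ determines $M$, and $\Ss^*(M)$ determines $M\setminus\eta(M)$, up to semialgebraic homeomorphism. They trace these facts back to Schwartz. From the Zariski spectra they recover the same sets only up to homeomorphism, which is a strictly coarser relation by Shiota--Yokoi \cite{sy}. Our purpose is to recover the semialgebraic structure without using the ring operations.

\subsection{Ordered sets of semialgebraic functions}
An \emph{order isomorphism} between two sets of functions is a bijection $T$ such that $f\leq g$ if and only if $Tf\leq Tg$. Nothing else is required of $T$.

\begin{thm}\label{A}
Let $M,N$ be semialgebraic sets. The partially ordered sets $\Ss^\diamond(M)$ and $\Ss^\diamond(N)$ are isomorphic if and only if $M\setminus\eta(M)$ and $N\setminus\eta(N)$ are semialgebraically homeomorphic. More precisely, for each order isomorphism $T:\Ss^\diamond(M)\to\Ss^\diamond(N)$ there is a unique homeomorphism $\varphi:N\setminus\eta(N)\to M\setminus\eta(M)$ such that
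\begin{equation}\label{local}
Tf\leq Tg\ \text{ on }U\iff f\leq g\ \text{ on }\varphi(U)
\end{equation}
for all $f,g$ and all open sets $U\subset N\setminus\eta(N)$, and $\varphi$ is semialgebraic.
\end{thm}

The two symbols $\diamond$ may be chosen independently. Theorem \ref{A} comes from a stronger statement, in which nothing semialgebraic is assumed about the domain of $T$. A \emph{function lattice} is a vector space of bounded real functions on a non-empty set that contains the constants and is closed under $f\vee g:=\max(f,g)$ and $f\wedge g:=\min(f,g)$.

A \emph{structure} is an o-minimal expansion $\Rr$ of the real field, and `definable' allows arbitrary real parameters. We call $\Rr$ \emph{countable} if its language is countable. The real field and the real exponential field are examples. For a non-empty definable set $N$ we write $\Ss_\Rr(N)$ and $\Ss^*_\Rr(N)$ for the rings of continuous and of bounded continuous definable functions.

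\begin{thm}\label{B}
Let $N$ be definable in a countable structure $\Rr$, let $L$ be a function lattice and let $T:L\to\Ss_\Rr^\diamond(N)$ be an order isomorphism. Then $L$ is closed under products and there is an isomorphism of $\R$-algebras and of lattices $\Phi:L\to\Ss^*_\Rr(N)$. In addition, there are increasing homeomorphisms $\tau_y$ of $\R$, for $y$ in a dense $G_\delta$ subset $N_0$ of $N$, such that
$$
(Tf)(y)=\tau_y((\Phi f)(y))\quad\text{for all $f\in L$ and $y\in N_0$.}
$$
\end{thm}

\begin{cor}\label{C}
Let $\Rr,\Rr'$ be structures, at least one of them countable. The partially ordered sets $\Ss^*_\Rr(\R^d)$ and $\Ss^*_{\Rr'}(\R^d)$ are isomorphic if and only if $\Rr$ and $\Rr'$ define the same subsets of $\R^{d+1}$.
\end{cor}

The model for these results is Kaplansky's theorem \cite{k} that the lattice of all continuous functions on a compact Hausdorff space determines the space. The pointwise representation of order isomorphisms in that setting is due to F.~Cabello S\'anchez \cite{c}. Lipschitz functions and other function spaces are treated in \cite{cc,lt1}, and Banach lattices in \cite{lt2}. Our \S\ref{pointwise} adapts this circle of ideas, which produces a continuous map $\varphi$. The new point is that $\varphi$ is definable.

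\subsection{Homeomorphisms between Zariski spectra}
We identify each point of $M$ with the maximal ideal of the functions that vanish at it. A homeomorphism between Zariski spectra need not be semialgebraic on points (Example \ref{ex}). One additional variable is enough to characterize those that are.

\begin{thm}\label{D}
A homeomorphism $\gamma:N\to M$ between semialgebraic sets is semialgebraic if and only if there is a homeomorphism $\Spec\Ss(N\times\R)\to\Spec\Ss(M\times\R)$ that maps $\{y\}\times\R$ onto $\{\gamma(y)\}\times\R$ for each $y\in N$. Consequently, the continuous map $\Spec\Ss(M\times\R)\to\Spec\Ss(M)$, up to homeomorphisms of its source and target, determines $M$ up to semialgebraic homeomorphism.
\end{thm}

From dimension two on, the spectrum by itself remembers which sets are definable.

\begin{thm}\label{E}
Let $M$ be definable in a structure $\Rr'$, with $d:=\dim(M)\geq2$, and let $N$ be definable in a countable structure $\Rr$. Let $\gamma:\Spec\Ss_{\Rr'}(M)\to\Spec\Ss_\Rr(N)$ be a homeomorphism. Then $\Rr$ and $\Rr'$ define the same subsets of $\R^d$. If $\Rr=\Rr'$, every open definable subset of $M$ of dimension $\geq2$ contains a non-empty open set on which $\gamma$ is definable.
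\end{thm}

Thus a countable structure is determined, as a collection of sets, by the homeomorphism types of the spaces $\Spec\Ss_\Rr(\R^d)$. Theorem \ref{E} is a real counterpart of the reconstruction of algebraic varieties from their Zariski topology by Koll\'ar--Lieblich--Olsson--Sawin \cite{klos} and Castle--O'Gorman \cite{co}.

Two questions are not settled here. We do not decide whether $\Spec\Ss(M)$ alone determines the semialgebraic homeomorphism type of $M$. Nor do we treat the case where both structures have uncountable languages, as happens for globally subanalytic sets.

\subsection*{Structure of the article}
Section \ref{s2} gathers what we need about parameters of definable sets. In Section \ref{s3} we prove the main tool: functions that obey definable addition and multiplication theorems are generically definable. In Section \ref{s4} we apply it to the parameters needed to define the image of the constant function $s$ under an order isomorphism, and obtain Theorems \ref{A} and \ref{B} and Corollary \ref{C}. In Section \ref{s5} we apply it to the parameters of the image of a hyperplane $\{x_1=s\}$, and prove the results on spectra. The Appendix contains the announced example.

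\section{Preliminaries on parameters of definable sets}\label{s2}

We fix a structure $\Rr$. For cell decomposition, dimension theory, curve selection and generic smoothness we refer to \cite{vdd}. Using the semialgebraic embedding $x\mapsto x/\sqrt{1+\|x\|^2}$, we may assume that a given definable set is bounded. Definable sets are locally connected Baire spaces, and they are boolean combinations of closed definable sets.

\subsection{Parameter fields}\label{param}
Denote the definable closure of $S\subset\R$ with $\gen{S}$. We call $K\subset\R$ a \emph{parameter field} if $K=\gen{K}$. Such a $K$ is an elementary substructure of $\Rr$. Definable closure has the exchange property, so it gives a notion of \emph{rank} over $K$. For the real field, parameter fields are real closed subfields and rank is transcendence degree. Let $Z\subset\R^n$ be $K$-definable. We use the following standard facts.
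\begin{itemize}
\item[(i)] The set $Z\cap K^n$ is dense in $Z$.
\item[(ii)] Each point of $Z$ has rank $\leq\dim(Z)$ over $K$. A point of $Z$ of rank $n$ is interior to $Z$.
\item[(iii)] There are finitely many $K$-definable cells that are open in $Z$ and whose union is dense in $Z$.
\item[(iv)] If $F:Z\times C\to\R$ is $K$-definable and each $F(\cdot,b)$ is continuous, then $C$ is a finite union of $K$-definable cells $C_i$ such that $F|_{Z\times C_i}$ is continuous \cite[Ch.~6, \S2]{vdd}.
\end{itemize}

\subsection{Baire category}\label{baire}
Assume that $\Rr$ and $k\subset\R$ are countable. Then $\gen k$ is countable and there are only countably many $k$-definable maps. Consequently, given countably many continuous functions $u_i,v_j$ on $\R^p$, the set of those $s$ such that every $u_i(s)$ belongs to $\gen{k,v_1(s),v_2(s),\ldots}$ is Borel. Recall that a non-meager Borel set is comeager in some open box.

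\subsection{A criterion for definability over a parameter field}

\begin{lem}\label{dense}
Let $K$ be a parameter field and let $\Omega\subset\R^n$ be $K$-definable.
\begin{itemize}
\item[(i)] Let $Z$ be a closed definable subset of $\Omega$ that is a topological $d$-manifold without boundary. If $Z\cap K^n$ is dense in $Z$, then $Z$ is $K$-definable.
\item[(ii)] Let $g\in\Ss_\Rr(\Omega)$. If the points $y\in\Omega\cap K^n$ with $g(y)\in K$ are dense in $\Omega$, then $g$ is $K$-definable.
\end{itemize}
\end{lem}
\begin{proof}
(i) Write $Z=Z_a$, where $\{Z_b\}_{b\in\R^p}$ is a $K$-definable family of sets of dimension $\leq d$ and $a$ has rank $p$ over $K$. We may assume $p\geq1$. Let $Y$ be the set of those $y$ such that $\{b:y\in Z_b\}$ has interior points. It is $K$-definable, and $\dim(Y)+p\leq p+d$ by counting dimensions of fibers. By \ref{param}(ii) it contains $Z\cap K^n$. Hence $Z$ lies in the $K$-definable set $Z':=\cl(Y)\cap\Omega$, which has dimension $d$.

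Choose finitely many $K$-definable cells $C_i$ of dimension $d$, open in $Z'$, whose union has a complement of dimension $<d$ in $Z'$. The set $Z\cap C_i$ is closed in $C_i$, and it is open in $C_i$ by invariance of domain. So it is empty or equal to $C_i$. Therefore $Z$ is the closure in $\Omega$ of the union of some of the $C_i$.

(ii) Let $C$ be a $K$-definable cell that is open in $\Omega$. By (i), applied inside $C\times\R$, the graph of $g|_C$ is $K$-definable. Now use \ref{param}(iii) and the continuity of $g$.
\end{proof}

\section{Functions with addition and multiplication theorems}\label{s3}

The exponential has an algebraic addition theorem and the logarithm has an algebraic multiplication theorem. We prove that both kinds of theorem cannot hold at once for a non-definable tuple of functions. The idea of differentiating in directions transversal to its graph is close in spirit to Ax's work on Schanuel's conjecture \cite{ax}.

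\begin{thm}\label{rigid}
Let $\Rr$ and $k\subset\R$ be countable. Let $\lambda_1,\lambda_2,\ldots:\R\to\R$ be continuous functions that are differentiable almost everywhere, and put $E(s):=\gen{k,\lambda_1(s),\lambda_2(s),\ldots}$. Assume:
\begin{itemize}
\item[(i)] $E(s)$ has finite rank over $k$ for all $s$ in a non-meager set.
\item[(ii)] For each parameter field $K\supset k$ the set $\{s:E(s)\subset K\}$ is a subfield of $\R$.
\end{itemize}
Then there is a countable set $k'\supset k$ such that $E(s)\subset\gen{k',s}$ for all $s$ in a non-meager set.
\end{thm}
\begin{proof}
By (i) and \ref{baire} there exist an open interval $I$, a countable set $k'\supset k$ and a tuple $\Lambda$ of $\mu\geq0$ of the functions $\lambda_i$ such that
$$
E(s)\subset\gen{k',s,\Lambda(s)}\quad\text{for all $s$ in a comeager subset $S$ of $I$.}
$$
Choose these data with $\mu$ minimal and $0\notin I$. We suppose $\mu\geq1$ and look for a contradiction. Put $\alpha(s):=(s,\Lambda(s))$ and denote the coordinates of $\R\times\R^\mu$ with $(s,w)$.

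\step{1}{Genericity of $\alpha$}
We claim: \emph{no definable set $Z\subset\R^{1+\mu}$ with empty interior contains the image under $\alpha$ of an open interval $I'\subset I$.}

Otherwise enlarge $k'$ to a countable parameter field over which $Z$ is defined. For $s\in I'\setminus k'$ the point $\alpha(s)$ has rank $\leq\mu$ over $k'$, while $s$ has rank one. So some component of $\Lambda(s)$ is definable from $k'$, $s$ and the other components. By \ref{baire} one component serves on a comeager subset of a subinterval. This contradicts the minimality of $\mu$.

We note two consequences.
\begin{itemize}
\item[(a)] \emph{A definable condition that holds on $\alpha(I')$ holds on a neighborhood of $\alpha(s)$ for all $s$ in a dense subset of $I'$.} Indeed, the boundary of a definable set has empty interior.
\item[(b)] \emph{The preimage under $\alpha\times\alpha$ of a closed definable set $Z\subset\R^{1+\mu}\times\R^{1+\mu}$ with empty interior is nowhere dense in $I^2$.} If it contained a box $I_1\times I_2$, the claim would show that the fiber of $Z$ over each point of $\alpha(I_1)$ has interior points. But the points with this property form a definable set with empty interior.
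\end{itemize}

\step{2}{Lifts of rational functions}
Let $g$ be a real rational function that is defined at $a\in I^p$ and satisfies $g(a)\in I$. A \emph{lift of $g$ at $a$} is a definable ${\mathcal C}^2$ map $G$ on a neighborhood of $(\alpha(a_1),\ldots,\alpha(a_p))$ such that
$$
\Lambda(g(s_1,\ldots,s_p))=G(\alpha(s_1),\ldots,\alpha(s_p))\quad\text{near $a$.}
$$
The existence of lifts is preserved under composition, and under fixing or identifying variables.

\emph{Each $g\in\Q(s,t)$ has lifts at the points of a dense open subset of $I^2\cap g^{-1}(I)$.} Indeed, if $s,t\in S$, then (ii) gives $\Lambda(g(s,t))=G(\alpha(s),\alpha(t))$ for one of the countably many $k'$-definable maps $G$. By Baire's theorem every box contains a smaller one in which a single $G$ works on a dense set. By (b) we may shrink this box so that $G$ is of class ${\mathcal C}^2$ near its image. The identity then holds on the whole box by continuity.

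Next we show: \emph{there is $s_0\in I$ such that
$$
p(a,b,c):=a-b+c\qquad\text{and}\qquad q(a,b,c):=ac/b
$$
have lifts $P$ and $Q$ at $(s_0,s_0,s_0)$.} Fix $r\in I\cap\Q$. Let $(m,\delta)$ be either of the pairs
$$
m(s,t)=s+t-r,\ \ \delta(u,t)=u-t+r;\qquad m(s,t)=st/r,\ \ \delta(u,t)=ur/t.
$$
Choose $(s_0,t_0)$ near $(r,r)$ so that, for both pairs, $m$ has a lift at $(s_0,t_0)$ and $\delta$ has lifts at $(u_0,s_0)$ and $(u_0,t_0)$, where $u_0:=m(s_0,t_0)$. These are finitely many dense open conditions. Then the function
$$
(a,b,c)\mapsto\delta\big(m(a,t_0),\delta(m(b,t_0),c)\big)
$$
has a lift at $(s_0,s_0,s_0)$. It equals $p$ for the first pair and $q$ for the second.

\step{3}{A differential equation for $\Lambda$}
Pick $b$ near $s_0$ at which $\Lambda$ is differentiable. Differentiate the identity $\Lambda(s-b+t)=P(\alpha(s),\alpha(b),\alpha(t))$ with respect to $t$ at $t=b$. We find that $\Lambda$ is differentiable near $s_0$ and
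\begin{equation}\label{ode}
\Lambda'(s)=X(\alpha(s)),
\end{equation}
where $X$ is a definable ${\mathcal C}^1$ map on a neighborhood of $\alpha(s_0)$.

\step{4}{Transversal derivatives}
Let $P_i$ be the Jacobian matrix of $P$ with respect to the $w$-coordinates of its $i$th argument, evaluated at $(\alpha(s_0),\alpha(s_0),\alpha(s_0))$. Define $Q_i$ likewise. Since $p(s,s_0,s_0)=s$, the equality $P((s,w),\alpha(s_0),\alpha(s_0))=w$ holds along $\alpha$. By (a) it can be differentiated with respect to $w$ at a dense set of points of $\alpha$, and continuity gives $P_1=\Id$. In the same way, $p(s_0,s_0,s)=s$ and $p(s,s,s_0)=s_0$ give $P_3=\Id$ and $P_2=-\Id$. The function $q$ satisfies the same identities, so $Q_1=Q_3=\Id$.

Consider
$$
\beta(s):=p\big(q(s,s_0,s),\,p(s,s_0,s),\,s_0\big)=s_0+\frac{(s-s_0)^2}{s_0}.
$$
Let $B$ be its lift at $s_0$ obtained by composing $P$ and $Q$, and put $D(s):=\partial_wB(\alpha(s))$. By the chain rule
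$$
D(s_0)=P_1(Q_1+Q_3)+P_2(P_1+P_3)=0.
$$
Differentiating $\Lambda(\beta(s))=B(\alpha(s))$ and using \eqref{ode}, we see that
$$
\beta'(s)\,X(\beta(s),B(s,w))=\partial_sB(s,w)+\partial_wB(s,w)\,X(s,w)
$$
holds along $\alpha$. Differentiate this with respect to $w$, again by (a) and continuity. For all $s$ near $s_0$ we get
$$
D'(s)=\beta'(s)\,\partial_wX(\alpha(\beta(s)))\,D(s)-D(s)\,\partial_wX(\alpha(s)).
$$
This is a homogeneous linear system with continuous coefficients, so $D=0$ near $s_0$. By (a) the matrix $\partial_wB$ vanishes on a box around some point $\alpha(s_1)$. Hence $\Lambda(\beta(s))=B(s,\Lambda(s_1))$ for $s$ near $s_1$. As $\beta$ is not constant, $\alpha$ maps some open interval into a definable set of dimension $1<1+\mu$. This contradicts Step 1.
\end{proof}

\section{Order isomorphisms}\label{s4}

In \S\ref{pointwise} and \S\ref{definability} we fix $\Rr$, $N$, $L$ and $T$ as in Theorem \ref{B}, with $N\subset\R^n$ bounded. Real numbers are identified with constant functions, and $f^+:=f\vee0$. Observe that $T$ preserves $\vee$ and $\wedge$.

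\subsection{Pointwise representation}\label{pointwise}
A \emph{character} of a function lattice is a map $\omega$ into $\R$ that preserves $\vee$ and $\wedge$ and satisfies $\omega(c)=c$ for all constants $c$.

\begin{lem}\label{char}
Let $\omega$ be a character of a function lattice on a set $X$. Given $f_1,\ldots,f_r$ in the lattice and $\veps>0$, there is $x\in X$ with $|f_i(x)-\omega(f_i)|<\veps$ for all $i$. In particular, $\omega$ is linear, and it is multiplicative if the lattice is a ring.
\end{lem}
\begin{proof}
Call $u\geq0$ \emph{null} if $\omega(j^2u-j)=-j$ for infinitely many positive integers $j$. If $u\wedge v=0$, then $(j^2u-j)\wedge(j^2v-j)=-j$, so one of $u,v$ is null.

Let $u_1,\ldots,u_\ell$ be null, let $\delta>0$ and put $X':=\bigcap_i\{u_i<\delta\}$. Given $f$ and $c\in\R$, choose large integers $j_i$ such that $v:=\bigvee_i(j_i^2u_i-j_i)$ satisfies $\omega(v)<c$, and $v\geq f\vee c$ outside $X'$. If $f\leq c$ on $X'$, then $f\leq c\vee v$, so $\omega(f)\leq c$. If $f\geq c$ on $X'$, then $c\leq f\vee v$, so $\omega(f)\geq c$. In particular, $X'\neq\varnothing$.

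It follows that $(b-f)^+$ is not null if $b>\omega(f)$, so $(f-b)^+$ is null. Symmetrically, $(b-f)^+$ is null if $b<\omega(f)$. Apply this to each $f_i$ with $b=\omega(f_i)\pm\veps/2$, and take a point of the corresponding set $X'$ with $\delta=\veps/2$.
\end{proof}

\begin{lem}\label{generic}
There is a dense $G_\delta$ set $N_0\subset N$ such that $\tau_y(c):=(Tc)(y)$ is an increasing homeomorphism of $\R$ for each $y\in N_0$.
\end{lem}
\begin{proof}
Each $\tau_y$ is non-decreasing. It suffices to show that for all rationals $c<c'$ the open sets
$$
\{Tc<Tc'\}\qquad\text{and}\qquad\bigcup_{r\in\Q}\{c<Tr<c'\}
$$
are dense. Indeed, at a point $y$ of all these sets $\tau_y$ is injective and has dense image. Let $W\subset N$ be open and non-empty. Choose a non-zero $b\in\Ss^*_\Rr(N)$ that vanishes outside $W$ and satisfies $0\leq b<(c'-c)/2$.

If $Tc=Tc'$ on $W$, then $(Tc+b)\wedge Tc'=Tc$. So $h:=T^{-1}(Tc+b)$ satisfies $h\wedge c'=c$. This forces $h=c$ and $b=0$, a contradiction.

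For the second set put $g_1:=(c+c')/2$, $g_2:=g_1+b$ and $f_i:=T^{-1}g_i$. There are a point $x$ and a rational $r$ with $f_1(x)<r<f_2(x)$. The function $h:=r+\big((f_2-r)^+\wedge(r-f_1)^+\big)$ satisfies
$$
h\not\leq r,\qquad h\leq f_2\vee r,\qquad h\wedge f_1\leq r.
$$
Apply $T$. By the first relation there is $y$ with $(Th)(y)>(Tr)(y)$. The other two give $g_1(y)\leq(Tr)(y)<g_2(y)$. Thus $y\in W$ and $c<(Tr)(y)<c'$.
\end{proof}

\begin{prop}\label{phi}
There is an injective linear lattice homomorphism $\Phi$ from $L$ to the bounded continuous functions on $N$ such that $\Phi(1)=1$ and $(Tf)(y)=\tau_y((\Phi f)(y))$ for all $f\in L$ and $y\in N_0$.
\end{prop}
\begin{proof}
For $y\in N_0$ the map $\omega_y(f):=\tau_y^{-1}((Tf)(y))$ is a character of $L$, so it is linear by Lemma \ref{char}. Fix $f\in L$ and real numbers $r<s$. Put $u:=j(f-\frac{r+s}2)$, where $j(s-r)/2$ bounds $|T^{-1}0|$ and $|T^{-1}1|$. Then $(Tu)(y)\leq0$ if $\omega_y(f)\leq r$, and $(Tu)(y)\geq1$ if $\omega_y(f)\geq s$. As $Tu$ is continuous, these two subsets of $N_0$ have disjoint closures in $N$. Hence the bounded function $y\mapsto\omega_y(f)$ on $N_0$ has oscillation zero at every point of $N$, and it extends to a continuous function $\Phi f$. The stated properties follow from the density of $N_0$.
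\end{proof}

\subsection{Definability of the representation}\label{definability}
Let $N'$ be the complement in $N$ of its finitely many isolated points. It is open and closed in $N$, and $N\setminus N'\subset N_0$.

\begin{lem}\label{e}
There is $e\in L$ such that $\Phi e$ is not constant on any non-empty open subset of $N'$.
\end{lem}
\begin{proof}
Let $W$ run over a countable basis of non-empty open subsets of $N'$, and choose distinct points $y_1,y_2\in W$. The set $\{((Tc)(y_1),(Tc)(y_2)):c\in\R\}$ is totally ordered by the product order, so it is nowhere dense in $\R^2$. Hence the affine functions on $\R^n$ that agree on $W$ with some $Tc$ form a nowhere dense set. Choose an affine function $\ell$ outside all these sets and put $e:=T^{-1}(\ell|_N)$. If $\Phi e=c$ on $W$, then $\ell=Tc$ on $W\cap N_0$ and hence on $W$, which is excluded.
\end{proof}

Put $L_0:=\Q+\Q e$. Let $k$ be a countable parameter field over which $N$ and all $Tg$ with $g\in L_0$ are defined. For a parameter field $K\supset k$ define
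$$
L_K:=\{f\in L:\ (Tf)|_{N'}\text{ is $K$-definable}\}.
$$
Although $T$ is not additive, these sets are compatible with the operations of $L$.

\begin{prop}\label{field}
$L_K$ is a $\Q$-vector subspace of $L$, and its constants form a subfield of $\R$.
\end{prop}
\begin{proof}
For $h\in L$ let $\Pi(h)$ be the closure in $N'$ of $\{y\in N':(\Phi h)(y)>0\}$. The open sets $\{\Phi(f-g)>0\}$ and $\{Tf>Tg\}$ have the same trace on $N_0$, so
\begin{equation}\label{pi}
\Pi(f-g)=N'\cap\cl\{Tf>Tg\}.
\end{equation}
In particular, $\Pi(f-g)$ is $K$-definable if $f,g\in L_K$. We prove a converse.

\smallskip
$(*)$ \emph{Let $f\in L$. Suppose that for each non-empty open set $W\subset N'$ there is $g\in L_K$ such that $\Pi(f-g)$ is $K$-definable and $\Phi(f-g)$ takes both signs on $W$. Then $f\in L_K$.}
\smallskip

Take $W$ connected. It meets $\Pi(f-g)$ and its complement, so it meets the boundary $Z$ of $\Pi(f-g)$ in $N'$. By \eqref{pi} we have $Tf=Tg$ on $Z$. As $Z$ is $K$-definable, there is a point $y\in W\cap Z\cap K^n$, and $(Tf)(y)=(Tg)(y)\in K$. Now $(*)$ follows from Lemma \ref{dense}(ii).

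For any $f$ and $W$, one of the functions $\Phi f$ and $\Phi(f-e)$ is not constant on $W$. So $\Phi(f-g)$ takes both signs on $W$ for some $g\in L_0$. Consequently,
$$
f\in L_K\iff\Pi(f-g)\text{ is $K$-definable for all }g\in L_0.
$$
This shows first that $L_K+L_0\subset L_K$. Next let $f,f'\in L_K$, let $g\in L_0$ and let $j$ be a positive integer. The sets
$$
\Pi((f-f')-g)=\Pi(f-(f'+g))\qquad\text{and}\qquad\Pi(f/j-g)=\Pi(f-jg)
$$
are $K$-definable. Thus $L_K$ is a $\Q$-vector space.

Let $s>0$ be a constant in $L_K$ and let $e'\in\{e,e+1\}$. For each $r\in\Q$ the set $\Pi(e'/s-r)=\Pi(e'-rs)$ is $K$-definable. By $(*)$ and Lemma \ref{e} we get $e'/s\in L_K$. Subtracting, $1/s\in L_K$. So the constants of $L_K$ form a $\Q$-vector space that contains $1$ and is closed under inverses. Hua's identity
$$
s^2=s+\Big(\frac1{s-1}-\frac1s\Big)^{-1}\qquad(s\neq0,1)
$$
shows that it is closed under squares, hence under products.
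\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We first find \emph{an interval $J=[c,c']$ with $c<c'$ and a continuous definable function $F:N'\times J\to\R$ such that $F(y,\cdot)=\tau_y|_J$ for all $y\in N_0\cap N'$.} For this we may assume $N'\neq\varnothing$.

Let $\{y_i\}$ be a dense sequence in $N_0\cap N'$ and enlarge $k$ so that it contains the coordinates of these points. The functions $\lambda_i:=\tau_{y_i}$ are continuous and monotone, so they are differentiable almost everywhere. Define $E(s)$ as in Theorem \ref{rigid}. By Lemma \ref{dense}(ii) a constant $s$ belongs to $L_K$ if and only if $E(s)\subset K$. Since $Ts$ is defined with finitely many parameters, $E(s)$ has finite rank over $k$. By Proposition \ref{field} we may apply Theorem \ref{rigid}.

Thus, for all $s$ in a non-meager set, $(Ts)|_{N'}=F(\cdot,s)$ for one of the countably many $k'$-definable functions $F:N'\times\R\to\R$. A single $F$ serves for a dense subset of some interval. By o-minimality and \ref{param}(iv), $F$ is continuous on $N'\times J$ for some compact subinterval $J$ with non-empty interior. If $y\in N_0\cap N'$, the continuous functions $F(y,\cdot)$ and $\tau_y$ agree on a dense subset of $J$, hence on $J$.

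\emph{Each $\Phi f$ is definable.} By linearity we may assume that $f$, and therefore $\Phi f$, takes its values in $J$. Then $F(y,(\Phi f)(y))=(Tf)(y)$ on $N_0\cap N'$, and so on $N'$. The set $N_1$ of those $y\in N'$ such that $F(y,\cdot)$ is injective on $J$ is definable and dense in $N'$. The previous equation defines $\Phi f$ on $N_1$. The graph of $(\Phi f)|_{N'}$ is the closure in $N'\times\R$ of the graph of $(\Phi f)|_{N_1}$, so $\Phi f$ is definable.

\emph{Each $g\in\Ss^*_\Rr(N)$ lies in the image of $\Phi$.} We may assume $g(N)\subset J$. Put $\tilde g(y):=F(y,g(y))$ for $y\in N'$ and $\tilde g(y):=\tau_y(g(y))$ at the isolated points. This function is continuous and definable, and $Tc\leq\tilde g\leq Tc'$. So $\tilde g=Tf$ for some $f\in L$. Then $\Phi f=g$ on $N_0$, hence on $N$.

Finally, evaluation at a point composed with $\Phi^{-1}$ is a character of $\Ss^*_\Rr(N)$. It is multiplicative by Lemma \ref{char}. Thus $\Phi^{-1}(g_1g_2)=\Phi^{-1}(g_1)\Phi^{-1}(g_2)$, as required.
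\end{proof}

\subsection{Recovering the set and the structure}
For semialgebraic sets the next statement is contained in \cite{fg1}. We give a proof because two different structures are involved.

\begin{lem}\label{points}
Let $M$ and $N$ be definable in structures $\Rr'$ and $\Rr$ respectively. Let $\Phi:\Ss^*_{\Rr'}(M)\to\Ss^*_\Rr(N)$ be a linear lattice isomorphism with $\Phi(1)=1$. Then there is a homeomorphism $\varphi:N\setminus\eta(N)\to M\setminus\eta(M)$, definable in both structures, such that $\Phi f=f\circ\varphi$ on $N\setminus\eta(N)$ for all $f$.
\end{lem}
\begin{proof}
Assume that $M$ and $N$ are bounded. For $f,u\geq0$ write $u\prec f$ if $u\wedge(\veps-f)^+=0$ for some $\veps>0$, that is, if $u$ vanishes on some set $\{f<\veps\}$. Call a character $\omega$ \emph{good} if it is the only character that vanishes at some $f\geq0$ with one of the following properties:
\begin{itemize}
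\item[(1)] $f\prec f$.
\item[(2)] There are $u,v$ with $u\wedge v=0$, $u\not\prec f$ and $v\not\prec f$.
\end{itemize}
We claim: \emph{the good characters of $\Ss^*_{\Rr'}(M)$ are the evaluations $\ev_x$ with $x\in M\setminus\eta(M)$.}

Let $x\in M\setminus\eta(M)$ and $f:=\dist(\cdot,x)$. By Lemma \ref{char} only $\ev_x$ vanishes at $f$. If $x$ is isolated, (1) holds. Otherwise there are compact definable arcs $C_1,C_2\subset M$ that meet exactly at $x$. Then (2) holds for the positive and negative parts of $\dist(\cdot,C_1)-\dist(\cdot,C_2)$.

Conversely, let $\omega$ be good, with witness $f$. Then $\inf f=0$. Limits along definable paths are characters. So by curve selection the closure of the graph of $f$ contains exactly one point of the form $(x,0)$. Hence the sets $\{f<\veps\}$ shrink to $x$.

Suppose $x\notin M$. Then $f$ has no zeros, so (1) fails. By (2) there are definable paths $(0,1]\to\{u>0\}$ and $(0,1]\to\{v>0\}$ along which $f$ tends to $0$. Their images are disjoint closed subsets of $M$, so a function of $\Ss^*_{\Rr'}(M)$ equals $0$ on one and $1$ on the other. This gives two characters that vanish at $f$, a contradiction. Thus $x\in M$, $\omega=\ev_x$, and $x$ is the only zero of $f$. At an endpoint both (1) and (2) fail by o-minimality, so $x\notin\eta(M)$. The claim is proved.

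As $\Phi$ preserves good characters, the formula $\ev_y\circ\Phi=\ev_{\varphi(y)}$ defines a bijection $\varphi$. Its components are the images under $\Phi$ of the coordinate functions. Those of $\varphi^{-1}$ are the images under $\Phi^{-1}$ of the coordinate functions. So $\varphi$ is a homeomorphism, and its graph is definable in both structures.
\end{proof}

\begin{lem}\label{unbounded}
Let $M$ be definable in a countable structure $\Rr$. There are increasing homeomorphisms $\theta_x$ of $\R$, for $x\in M$, such that $(\Theta f)(x):=\theta_x(f(x))$ defines an order isomorphism $\Theta:\Ss^*_\Rr(M)\to\Ss_\Rr(M)$.
\end{lem}
\begin{proof}
Let $M$ be defined over a countable parameter field $k$, and let $f\in\Ss_\Rr(M)$. By \ref{param}(iv), $|f|=F(\cdot,a)$ for a continuous $k$-definable function $F$ on $M\times C$, where $C$ is a $k$-definable cell. The point $a$ has a compact $k$-definable neighborhood $C'$ in $C$. So $|f|$ is bounded by the continuous $k$-definable function $\max_{b\in C'}F(\cdot,b)$.

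There are only countably many such functions. Hence there is a sequence $u_0=0,u_1,u_2,\ldots$ in $\Ss_\Rr(M)$ such that $u_{j+1}\geq u_j+1$ and every $|f|$ is bounded by some $u_j$. Put $u_{-j}:=-u_j$. Let $\theta_x$ map each integer $j$ to $u_j(x)$ and be affine on each interval $[j,j+1]$. The formulas for $\Theta f$ and $\Theta^{-1}f$ involve only finitely many $u_j$, so these functions are continuous and definable, and $\Theta^{-1}f$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
A semialgebraic homeomorphism between $M\setminus\eta(M)$ and $N\setminus\eta(N)$ induces an order isomorphism $\Ss^*(M)\to\Ss^*(N)$. Lemma \ref{unbounded} takes care of the other choices of $\diamond$.

Let now $T$ be given. By Lemma \ref{unbounded} we may assume that its domain is $\Ss^*(M)$. Theorem \ref{B} and Lemma \ref{points} provide a semialgebraic homeomorphism $\varphi$ such that $(Tf)(y)=\tau_y(f(\varphi(y)))$ for $y\in N_0\setminus\eta(N)$. Property \eqref{local} follows by continuity. It determines which non-negative functions vanish on $\varphi(U)$, and so it determines the closure of $\varphi(U)$ for every $U$. This proves uniqueness.
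\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The `if' part is clear. For the converse, Theorem \ref{B} and Lemma \ref{points} provide a homeomorphism $\varphi$ of $\R^d$, definable in both structures, such that composition with $\varphi$ carries one ring onto the other. Hence $\Ss^*_\Rr(\R^d)=\Ss^*_{\Rr'}(\R^d)$. Taking zero sets and boolean combinations, both structures define the same subsets of $\R^d$.

Let $f$ be a continuous function on a cell $C\subset\R^d$, definable in one of them. The function $\rho:=\min(1,\dist(\cdot,\cl(C)\setminus C))$ is positive on $C$. The product $\rho f/(1+|f|)$ extends continuously by zero to $\cl(C)$. By the definable Tietze theorem \cite[Ch.~8, 3.10]{vdd} it extends to a bounded continuous definable function on $\R^d$. So $f$ is definable in both structures. Cell decomposition in $\R^{d+1}$ finishes the proof.
\end{proof}

\section{Homeomorphisms between Zariski spectra}\label{s5}

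We begin with the argument of \cite[\S1.3]{fg2}, which is valid in any structure.

\begin{lem}\label{restrict}
A homeomorphism $\Spec\Ss_{\Rr'}(M)\to\Spec\Ss_\Rr(N)$ restricts to a homeomorphism $h:M\to N$. A set $Z\subset M$ is definable in $\Rr'$ if and only if $h(Z)$ is definable in $\Rr$.
\end{lem}
\begin{proof}
The closed sets with quasi-compact complement are those defined by finitely many functions $f_1,\ldots,f_r$. If such a set is non-empty, it contains a point of $M$, because otherwise $\sum f_i^2$ would be a unit. The set defined by $\dist(\cdot,x)$ has $x$ as its only closed point. So the points of $M$ are exactly those that occur as the only closed point of such a set, and they are preserved. The traces of these sets on $M$ are the closed definable subsets of $M$, and their boolean combinations are the definable subsets.
\end{proof}

\subsection{Homeomorphisms that lift to the cylinders}

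\begin{proof}[Proof of Theorem \ref{D}]
If $\gamma$ is semialgebraic, $\gamma\times{\rm id}$ induces the required homeomorphism. Conversely, by Lemma \ref{restrict} a lift restricts to a homeomorphism $H(y,t)=(\gamma(y),H_y(t))$ such that $H$ and $H^{-1}$ preserve semialgebraic sets. The points $y$ for which $H_y$ is decreasing form a union of connected components of $N$. Changing $t$ to $-t$ over them, we may assume that every $H_y$ is increasing.

Now $H$ and $H^{-1}$ map graphs of semialgebraic functions to graphs of semialgebraic functions. So $(Tf)(y):=H_y^{-1}(f(\gamma(y)))$ defines an order isomorphism $\Ss(M)\to\Ss(N)$, and $\gamma$ satisfies \eqref{local}. By Theorem \ref{A}, $\gamma$ is semialgebraic outside the finite set $\eta(N)$, hence on $N$. For the last assertion, two homeomorphisms that commute with the projections restrict by Lemma \ref{restrict} to maps $H$ and $\gamma$ as above.
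\end{proof}

\subsection{Homeomorphisms that preserve definable sets}

\begin{prop}\label{box}
Let $\Rr$ be countable, let $d\geq2$ and let $h:\R^d\to\R^n$ be a topological embedding that maps every semialgebraic set to a set definable in $\Rr$. Then the restriction of $h$ to some open box is definable in $\Rr$.
\end{prop}
\begin{proof}
Say that a semialgebraic set $Z$ is \emph{$K$-good} if $h(Z)$ is $K$-definable. Intersections of $K$-good sets are $K$-good, and a point $x$ is $K$-good if and only if $h(x)\in K^n$. Let $k$ be a countable parameter field such that all semialgebraic sets defined over $\Q$ are $k$-good. All parameter fields $K$ below contain $k$. Lemma \ref{dense}(i) gives:

\smallskip
$(**)$ \emph{Let $\Omega$ be an open semialgebraic set defined over $\Q$ and let $H$ be a hyperplane. If the $K$-good points of $H\cap\Omega$ are dense in it, then $H\cap\Omega$ is $K$-good.}
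\smallskip

Write $H_j(a):=\{x_j=a\}$. The letters $r$ and $q$ denote elements of $\Q$ and $\Q^{d-2}$.

\step{1}{Finiteness of the rank}
Let $E_1(a)$ be the parameter field generated by $k$ and the coordinates of all points $h(a,r,q)$. The points $(a,r,q)$ are intersections of $H_1(a)$ with rational lines. So by $(**)$ the hyperplane $H_1(a)$ is $K$-good if and only if $E_1(a)\subset K$. In particular, $E_1(a)$ has finite rank over $k$.

For any $b\in\R$ the points $(a,b+r,q)$ are dense in $H_1(a)$. By $(**)$ and the finiteness of the rank, there is a finite set $\Sigma$ of pairs $(r,q)$ such that
\begin{equation}\label{sigma}
E_1(a)\subset\gen{k,\ h(a,b+r,q):(r,q)\in\Sigma}.
\end{equation}
By \ref{baire} a single $\Sigma$ works for all $(a,b)$ in a comeager subset of an open rational box $I\times I'$. By the Kuratowski--Ulam theorem there are $t_0\in\R$ and a comeager subset $S$ of $I'-t_0$ such that \eqref{sigma} holds whenever
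$$
s\in S,\qquad a\in(s+\Q)\cap I,\qquad b=s+t_0.
$$
Enlarge $k$ so that all lines defined over $\Q(t_0)$ are $k$-good. For $s,a,b$ as above, the point $(a,b+r,q)$ is the intersection of such a line with $H_2(s+t_0+r)$. As $(r,q)$ runs over $\Sigma$, only finitely many hyperplanes occur, and they do not depend on $a$. Define
$$
A_K:=\{s\in\R:\ H_1(a)\text{ is $K$-good for all }a\in(s+\Q)\cap I\}.
$$
We have proved: \emph{each $s\in S$ belongs to $A_K$ for some $K$ of finite rank over $k$.}

\step{2}{$A_K$ is a field}
Clearly $\Q\subset A_K$. Put $\Omega:=I\times\R^{d-1}$. Let $s\in A_K$, $c\in\Q(s)$ and $j\geq2$. Consider a point whose first coordinate is $a\in(s+\Q)\cap I$, whose $j$th coordinate is $c$ and whose other coordinates are rational. It is the intersection of $H_1(a)$ with a semialgebraic curve defined over $\Q$, so it is $K$-good. By $(**)$,
\begin{equation}\label{slab}
H_j(c)\cap\Omega\ \text{ is $K$-good.}
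\end{equation}
Conversely, let $c\in\R$ be such that $H_2(c+r)\cap\Omega$ is $K$-good for all $r$. Intersecting with rational lines, we see that the points $(a,c+r,q)$ with $a\in(c+\Q)\cap I$ are $K$-good. So $c\in A_K$ by $(**)$. It follows that $\Q(s)\subset A_K$ for each $s\in A_K$. Using $(**)$ once more, we also get
\begin{equation}\label{AK}
s\in A_K\iff(r_1,s+r,q)\text{ is $K$-good for all $r_1\in I\cap\Q$ and all $r,q$.}
\end{equation}

Let $s,t\in A_K$. For $a\in(s+\Q)\cap I$ the point $(a,s+t+r-a,q)$ is $K$-good by \eqref{slab}, because its second coordinate lies in $t+\Q$. By $(**)$ the set $\{x_1+x_2=s+t+r\}\cap\Omega$ is $K$-good for every $r$. Intersecting these sets with rational lines and using \eqref{AK}, we obtain $s+t\in A_K$. As $A_K$ is closed under sums and under rational functions of one variable over $\Q$, it is a field.

\step{3}{Conclusion}
Let $\lambda_i$ enumerate the components of the maps $s\mapsto h(r_1,s+r,q)$ that appear in \eqref{AK}. Each of these maps is a homeomorphism onto a definable curve. So each $\lambda_i$ is continuous and piecewise monotone, hence differentiable almost everywhere. By Steps 1 and 2, Theorem \ref{rigid} applies. It shows that the set of those $s$ with $s\in A_{\gen{k',s}}$ is non-meager. Being invariant under rational translations, it has non-meager intersection with $I$.

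For such $s\in I$ and each $j=1,\ldots,d$, the set $h(H_j(s)\cap\Omega)$ is the fiber at $s$ of one of the countably many $k'$-definable families. So there are definable families $Z^j$ and intervals $I_j\subset I$ such that $h(H_j(s)\cap\Omega)=Z^j_s$ for a dense set of $s\in I_j$. Let $F(s_1,\ldots,s_d)$ be the only point of $\bigcap_jZ^j_{s_j}$ if this set is a singleton, and $0$ otherwise. The definable map $F$ agrees with $h$ on a dense subset of $\prod_jI_j$. Hence it agrees with $h$ on any smaller open box on which $F$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Let $\iota:\R^d\to M$ be a homeomorphism onto a cell, definable in $\Rr'$, and put $h:=\gamma\circ\iota$. By Lemma \ref{restrict} a set $Z\subset\R^d$ is definable in $\Rr'$ if and only if $h(Z)$ is definable in $\Rr$. By Proposition \ref{box} the map $h$ is definable in $\Rr$ on an open box $V$. So a subset of $V$ is definable in $\Rr'$ if and only if it is definable in $\Rr$. Since $V$ is semialgebraically homeomorphic to $\R^d$, the first assertion follows.

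An open definable subset of $M$ of dimension $\geq2$ contains a cell of dimension $\geq2$ that is open in $M$. The second assertion follows by applying Proposition \ref{box} to a definable parametrization of this cell.
\end{proof}

\appendix
\section{A non-semialgebraic homeomorphism of a Zariski spectrum}

The following example shows that the cylinders cannot be omitted in Theorem \ref{D}. It also shows that in Theorem \ref{E}, unlike in Theorem \ref{A}, the map need not be definable globally.

\begin{example}\label{ex}
For $j\geq2$ let $D_j\subset\R^2$ be the closed disc with center $(1/j,e^{-j})$ and radius $e^{-2j}$. These discs are pairwise disjoint and tend to the origin. On each $D_j$ choose a semialgebraic homeomorphism, different from the identity, that fixes the boundary pointwise. Extending by the identity, we obtain a homeomorphism $h$ of $\R^2$. It is not semialgebraic, because the set of points that it moves has infinitely many connected components.

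A non-zero polynomial can be written as $y^b(x^au(x)+yv(x,y))$ with $u(0)\neq0$. So it has no zeros on $D_j$ for large $j$. Hence a semialgebraic set $Z$ contains or misses each $D_j$, with finitely many exceptions. It follows that $h(Z)$ and $h^{-1}(Z)$ are semialgebraic, so $h$ induces an automorphism of the lattice of closed semialgebraic sets. By \L ojasiewicz's inequality \cite[2.6.6]{bcr}, $\Spec\Ss(\R^2)$ is the space of prime filters of this lattice. Therefore $h$ extends to a homeomorphism of $\Spec\Ss(\R^2)$.
\end{example}

\end{document}
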